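\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Sg}{\mathbf{\Sigma}}
\newcommand{\Gm}{\mathbf{\Gamma}}
\newcommand{\Lm}{\mathbf{\Lambda}}
\newcommand{\Dl}{\mathbf{\Delta}}
\newcommand{\er}{\mathrm{r}(\Sg)}
\newcommand{\rmin}{\mathrm{r}_{\min}}
\newcommand{\rop}{\mathrm{r}_{\mathrm{op}}}
\newcommand{\pl}{\underline{p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\KL}{KL}

\begin{document}
\title{Minimax Covariance Matrix Estimation with Non Uniform and Dependent Missing Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

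\begin{abstract}
We study covariance estimation in operator norm when entries are missing completely at random, with arbitrary non uniform and dependent observation probabilities. For Gaussian data we determine the minimax risk up to universal constants, for every missing data distribution, sample size and bound on the trace. It is attained by averaging each entry over the samples in which it is observed. The upper bound extends to linear images of vectors with independent sub-Gaussian entries. For general sub-Gaussian data we give a dimension free improvement of the bound of Pavez and Ortega for inverse probability weighting. It is minimax optimal, with no logarithmic factor, when variables are observed independently. Finally, we show that under dependent observations inverse probability weighting can miss the optimal rate even for Gaussian data, and that no estimator attains the Gaussian rate for all sub-Gaussian distributions.
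\end{abstract}

\section{Introduction}
\IEEEPARstart{M}{any} statistical procedures start from an estimate of a covariance matrix $\Sg$, and in practice this estimate often has to be computed from incomplete records. With $N$ complete Gaussian samples in dimension $n$, the relative error of the sample covariance in operator norm is of order $\sqrt{\er/N}+\er/N$, where $\er=\tr(\Sg)/\|\Sg\|$ is the effective rank \cite{KL}. This formula involves neither the dimension nor a logarithm.

Pavez and Ortega \cite{PO} considered the general situation in which variables $i$ and $j$ are observed together with an arbitrary probability $p_{ij}>0$. For sub-Gaussian data, their main theorem bounds the root mean square relative error of the inverse probability weighted (IPW) estimator by a constant times
\begin{equation}\label{eq:PO}
\sqrt{\frac{\rmin\log n}{N}}+\frac{\mathrm{r}_2\log n\log N}{N},\qquad
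\rmin=\frac{1}{\|\Sg\|}\max_j\sum_i\frac{\Sigma_{ii}}{p_{ij}},\qquad
\mathrm{r}_2=\frac{1}{\|\Sg\|}\Big(\sum_{i,j}\frac{\Sigma_{ii}\Sigma_{jj}}{p_{ij}^2}\Big)^{1/2}.
\end{equation}
Later work sharpened the case of independent observations (Section \ref{sec:related}). It left open which logarithms in (\ref{eq:PO}) are necessary, and what the optimal rate is for a given matrix $\m P=(p_{ij})$. Our contributions are the following.
\begin{itemize}
\item Under the assumptions of \cite{PO}, we replace $\log n$ by $\log 2\er$, remove $\log N$, and decrease $\mathrm r_2$. For a class of mechanisms containing all independent ones, we remove every logarithm (Theorem \ref{th:ipw}).
\item For the estimator that uses empirical observation probabilities, and data with independent sub-Gaussian components, we replace the factor $\log n$ by a dimension free \emph{additive} term. This holds for every missing data pattern (Theorem \ref{th:pair}).
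\item We prove a matching lower bound for every mechanism, which determines the minimax risk for Gaussian data (Theorem \ref{th:minimax}).
\item We show that this rate cannot be extended to the IPW estimator, nor, by any estimator, to all sub-Gaussian distributions (Theorem \ref{th:limits}).
\end{itemize}
Section \ref{sec:related} reviews earlier results and Section \ref{sec:est} defines the estimators. The bounds are stated and discussed in Section \ref{sec:bounds} and proved in Section \ref{sec:proofs}. Section \ref{sec:conc} concludes.

\section{Related work}\label{sec:related}
\subsection{Covariance estimation with missing data}
Lounici \cite{Lou} analyzed the IPW estimator when variables are observed independently with a common probability $p$, and gave a minimax lower bound. Klochkov and Zhivotovskiy \cite{KZ} made the upper bound dimension free, keeping factors $\log\er$ and $\log N$. Abdalla \cite{Abd} obtained the optimal rate in this model under only a fourth moment assumption, with an estimator for which no efficient algorithm is known. Lounici and Pacreau \cite{LP} allowed independent observations with probabilities in $[p_-,p_+]$. Their upper and lower bounds differ by $(p_+/p_-)^2$ and a logarithm.

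Dependent observations were studied in \cite{PL,PO,PWL}, and bandable and sparse covariances in \cite{CZ}. For unstructured covariances and general dependence, (\ref{eq:PO}) is the best operator norm bound we know of, and we know of no matching lower bound. Table \ref{tab} summarizes the comparison.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|l|}\hline
Paper & Data & Missing data & Estimator & $N\times(\text{relative error})^2$, large $N$\\\hline
Lounici \cite{Lou} & sub-Gaussian & UI & IPW & $\er\log(2n)/p^2$\\
Pavez \& Ortega \cite{PO} & sub-Gaussian & NUD & IPW, pairwise & $\rmin\log n$\\
Klochkov \& Zhivotovskiy \cite{KZ} & sub-Gaussian & UI & IPW & $\er\log(2\er)/p^2$\\
Lounici \& Pacreau \cite{LP} & sub-Gaussian & NUI & IPW & $\er\log(2\er)\,p_+^2/p_-^4$\\
Abdalla \cite{Abd} & four moments & UI & robust & $\er/p^2$\\\hline
Theorem \ref{th:ipw}(a) & sub-Gaussian & NUD & IPW & $\rmin\log(2\er)$\\
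Theorem \ref{th:ipw}(b) & sub-Gaussian & NUI & IPW & $\rmin$ (minimax)\\
Theorems \ref{th:pair}, \ref{th:minimax} & Assumption \ref{as:ind} & NUD & pairwise & $\rmin+\ell$ (minimax)\\\hline
\end{tabular}
\caption{Leading terms, up to constants. UI: uniform independent. NUI: non uniform independent. NUD: non uniform dependent. The term $\ell$ is given in Definition \ref{def}.}
\label{tab}
\end{table}

\subsection{Random matrix methods}
For Gaussian matrices with independent entries, an additive logarithm was obtained by Bandeira and van Handel \cite{BvH}, and its dimension free form by Lata{\l}a, van Handel and Youssef \cite{LvHY}. Those results do not apply here, because our error matrix is quadratic in the data and has dependent entries. We do adapt the decomposition of \cite{LvHY} into a block band and a remainder.

We bound the blocks with creation and annihilation operators. This device is classical in free probability \cite{HP}, and it was recently developed for matrix concentration by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}. Theorem \ref{th:ipw}(a) combines the variance computation of \cite{PO} with the matrix Laplace transform method \cite{Tropp,Min}. Theorem \ref{th:ipw}(b) uses the variational method of Catoni and Giulini \cite{CG}, which was applied to sample covariances in \cite{Zhi} and to missing data in \cite{Abd}.

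\section{Covariance estimators}\label{sec:est}
\subsection{Notation}
The entry-wise product is $\odot$, and $\m A_j$ is the $j$-th column of $\m A$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\m Y\|_{L^q}=\E[\|\m Y\|^q]^{1/q}$. The submatrix with rows $I$ and columns $J$ is $\m A[I,J]$, padded with zeros when convenient. The letters $c,C$ denote positive universal constants that may change between occurrences, and $\asymp$ means equality up to such constants. We set
\[
\psi(t)=\sqrt t+t,\qquad \m D=\diag(\Sigma_{11},\dots,\Sigma_{nn}).
\]

\subsection{Missing observations and estimators}
Let $\m x\in\mathbb R^n$, $n\ge2$, have mean zero and covariance $\Sg\ne\m0$. Let $\boldsymbol\delta\in\{0,1\}^n$ be independent of $\m x$, with $p_{ij}=\E[\delta_i\delta_j]>0$. This is the missing completely at random (MCAR) model. Note that $p_{ij}\le p_{jj}$. From $N$ i.i.d.\ copies we observe the pattern $\Dl=(\boldsymbol\delta^{(k)})_{k\le N}$ and the vectors $\m y^{(k)}=\boldsymbol\delta^{(k)}\odot\m x^{(k)}$.

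Let $N_{ij}=\sum_k\delta_i^{(k)}\delta_j^{(k)}$ and $\Gamma_{ij}=1/p_{ij}$. Let $\widehat\Gamma_{ij}=N/N_{ij}$ if $N_{ij}>0$, and $\widehat\Gamma_{ij}=0$ otherwise. The two MCAR estimators of \cite{PO} are
\[
\widehat\Sg=\frac1N\sum_{k=1}^N\m y^{(k)}\m y^{(k)\top}\odot\Gm\quad\text{(IPW)},\qquad
\widetilde\Sg=\frac1N\sum_{k=1}^N\m y^{(k)}\m y^{(k)\top}\odot\widehat\Gm\quad\text{(pairwise)}.
\]
The first is unbiased. Given $\Dl$, the second has mean $\Sg_{\mathcal E}$, which equals $\Sg$ where $N_{ij}>0$ and is zero elsewhere.

\section{Error bounds}\label{sec:bounds}
\subsection{Preliminaries and assumptions}
\begin{assumption}\label{as:sg}
$\|\m u^\top\m x\|_{L^q}\le\kappa\sqrt q\,(\m u^\top\Sg\m u)^{1/2}$ for all $\m u\in\mathbb R^n$ and $q\ge2$.
\end{assumption}
\begin{assumption}\label{as:ind}
$\m x=\m A\m z$ for a fixed matrix $\m A$, where the entries of $\m z$ are independent, have mean zero and variance one, and satisfy $\|z_a\|_{L^q}\le\kappa\sqrt q$ for $q\ge2$.
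\end{assumption}
Assumption \ref{as:sg} is equivalent to the assumption of \cite{PO}. Assumption \ref{as:ind} implies it with constant $C\kappa$, and covers every centered Gaussian vector with $\kappa=1$.

\begin{definition}\label{def}
Let $\Lm_j=\Sg^{1/2}\diag(\Gm_j)\Sg^{1/2}$ and $w_j=\|\Lm_j\|/\|\Sg\|$. Define
\[
\rmin=\max_j\frac{\tr\Lm_j}{\|\Sg\|},\qquad \rop=\frac{\|\m D^{1/2}\Gm\m D^{1/2}\|}{\|\Sg\|},\qquad w=\max_jw_j,\qquad
\ell=\inf\Big\{t>0:\sum_j\Sigma_{jj}e^{-t/w_j}\le\|\Sg\|\Big\}.
\]
Terms with $w_j=0$ count as zero. A hat indicates that $\Gm$ is replaced by $\widehat\Gm$.
\end{definition}
This $\rmin$ is the scaled effective rank in (\ref{eq:PO}). We have
\begin{equation}\label{eq:params}
\rop\le\min(\rmin,\mathrm r_2),\qquad w_j\le\min\big(\rmin,\max_i\Gamma_{ij}\big),\qquad \ell\le w\log\er.
\end{equation}
Indeed, $\m D^{1/2}\Gm\m D^{1/2}$ has the same eigenvalues as $\Gm\m D$, whose row sums are $\tr\Lm_j$. The other bounds are immediate.

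We say that $\m P$ has \emph{product form} if there are $\pi_i>0$ with $p_{ij}=\pi_i\pi_j$ for all $i\ne j$. Examples are independent observations with arbitrary probabilities, and every exchangeable mechanism, such as a uniformly random subset of fixed size.

\subsection{MCAR case with known distribution}
\begin{theorem}\label{th:ipw}
Suppose Assumption \ref{as:sg} holds, and let $N\ge1$ and $q\ge2$.

(a) For every mechanism,
\begin{equation}\label{eq:ipw}
\|\widehat\Sg-\Sg\|_{L^q}\le C\kappa^2\|\Sg\|\left(\sqrt{\frac{\rmin(\log\er+q)}{N}}+\frac{\rop(\log\er+q)}{N}\right).
\end{equation}

(b) If $\m P$ has product form, then
\[
\|\widehat\Sg-\Sg\|_{L^q}\le C\kappa^2\|\Sg\|\,\psi\Big(\frac{\rmin+qw}{N}\Big).
\]
\end{theorem}
By Markov's inequality, each bound multiplied by $e$ holds with probability at least $1-e^{-q}$.

\paragraph{Comparison with \cite{PO}} By (\ref{eq:params}), part (a) with $q=2$ implies (\ref{eq:PO}) and improves both of its terms. For product form, part (b) gives $\psi(\rmin/N)$, since $w\le\rmin$.

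\paragraph{Comparison with \cite{KZ} and \cite{Abd}} For uniform independent observations, part (b) gives $\psi((\er+q)/(p^2N))$. This removes both logarithms from \cite{KZ}. It shows that for sub-Gaussian data the plain IPW estimator achieves the rate of \cite{Abd}.

\subsection{MCAR case with unknown distribution}
\begin{theorem}\label{th:pair}
Suppose Assumption \ref{as:ind} holds. For every pattern $\Dl$ and every $q\ge2$,
\[
\E\big[\|\widetilde\Sg-\Sg_{\mathcal E}\|^q\mid\Dl\big]^{1/q}\le C\kappa^2\|\Sg\|\,\psi\Big(\frac{\widehat{\mathrm r}_{\min}+\widehat\ell+q\widehat w}{N}\Big).
\]
Under Assumption \ref{as:sg} alone, the left side is at most the right side of (\ref{eq:ipw}) with hats on $\rmin$ and $\rop$.
\end{theorem}

\paragraph{Size of the additive term} Let $\widehat p_{\min}$ be the smallest nonzero $N_{ij}/N$. Then $\widehat\ell\le\log\er/\widehat p_{\min}$. Thus the leading parameter $\widehat{\mathrm r}_{\min}\log n$ of \cite[Th.~2]{PO} becomes at most $\widehat{\mathrm r}_{\min}+\log\er/\widehat p_{\min}$. With complete data we recover the bound of \cite{KL}.

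\paragraph{Masked sample covariance} The proof covers general weights (Proposition \ref{prop}). For a symmetric $0$--$1$ mask with at most $m$ ones per row, it bounds the fluctuation of the masked sample covariance by $C\kappa^2\|\Sg\|\psi((m+\log n)/N)$. In \cite{LV,CGT} the logarithm multiplies $m$.

\subsection{Minimax risk}
For an integer $1\le r\le n$, let $\mathcal C_r=\{\Sg\succeq\m0:\|\Sg\|\le1,\ \tr\Sg\le r\}$. Put $\pl_j=\min_ip_{ij}$, and sort these numbers as $\pl_{(1)}\le\dots\le\pl_{(n)}$. Define
\begin{equation}\label{eq:rho}
\rho_r=\max_j\max_{|S|=r}\sum_{i\in S}\frac1{p_{ij}}+\max_{1\le m\le r}\frac{\log(m+1)}{\pl_{(m)}}.
\end{equation}
\begin{theorem}\label{th:minimax}
For every MCAR mechanism, every $r$ and every $N\ge1$,
\[
\inf_{\m T}\ \sup_{\m x\sim\mathcal N(\m0,\Sg),\ \Sg\in\mathcal C_r}\|\m T-\Sg\|_{L^2}\asymp\min\Big(1,\sqrt{\frac{\rho_r}{N}}\Big),
\]
where the infimum is over all estimators, which may depend on the mechanism. If Assumption \ref{as:ind} holds, $\Sg\in\mathcal C_r$ and $N\ge48\rho_r$, then $\|\widetilde\Sg-\Sg\|_{L^2}\le C\kappa^2\sqrt{\rho_r/N}$.
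\end{theorem}
So the risk depends on the mechanism, up to constants, only through $\m P$. The pairwise estimator attains it without knowing $\m P$ or $r$.

\paragraph{Independent observations} Sort the variables so that $p_{11}\le\dots\le p_{nn}$. Then (\ref{eq:rho}) reduces to
\[
\rho_r\asymp\frac1{p_{11}}\sum_{i=2}^{\min(r+1,n)}\frac1{p_{ii}},
\]
which closes the gap in \cite{LP}. Moreover $\|\Sg\|\rmin\le\rho_r$ on $\mathcal C_r$. Hence for product form and $N\ge\rho_r$, Theorem \ref{th:ipw}(b) attains the minimax rate for all sub-Gaussian data.

\paragraph{The logarithm cannot simply be deleted} Let $n$ be even, and let each sample reveal one pair. Give each pair of a fixed perfect matching a small probability $p$, and every other pair probability at least $np$. Then $\|\Sg\|\rmin\le2/p$ on $\mathcal C_n$, while $\rho_n\asymp(\log n)/p$. No estimator has error of order $\sqrt{\rmin/N}$ throughout this class.

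\subsection{Limits under dependent observations}
It is natural to ask whether the optimal rate holds in the exact setting of (\ref{eq:PO}), that is, for the IPW estimator and under Assumption \ref{as:sg}. Each of these two extensions fails.
\begin{theorem}\label{th:limits}
(a) For arbitrarily large $n$ there are a mechanism and a Gaussian vector with $\Sg\in\mathcal C_n$ such that, for all large $N$,
\[
\|\widehat\Sg-\Sg\|_{L^2}\ge c\sqrt{\log n}\,\sqrt{\rho_n/N}.
\]

(b) Let $\eta>0$. For arbitrarily large $n$ there is a mechanism such that, for all large $N$, every estimator $\m T$ satisfies
\[
\|\m T-\Sg\|_{L^2}\ge(\log n)^{1/2-\eta}\sqrt{\rho_n/N}
\]
for some $\m x$ that obeys Assumption \ref{as:sg} with $\kappa=2$ and has $\Sg\in\mathcal C_n$.
\end{theorem}
By Theorem \ref{th:ipw}(a), the exponent $1/2$ is sharp in both parts. Pavez and Ortega observed that the pairwise estimator outperforms IPW. Part (a) and Theorem \ref{th:minimax} show that the ratio of their errors can be unbounded.

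\section{Proofs}\label{sec:proofs}
\subsection{Bounding tools}
\paragraph{Masks} Symmetric matrices $\m M^{(1)},\dots,\m M^{(N)}$ are \emph{masks with profile} $\m B$ if they are independent of each other and of the data, $\m B$ is a fixed symmetric matrix, and
\[
0\le M^{(k)}_{ij}\le B_{ij},\qquad\sum_k\E\big[(M_{ij}^{(k)})^2\big]\le B_{ij}.
\]
Both estimators have the form $\sum_k\m M^{(k)}\odot\m x^{(k)}\m x^{(k)\top}$. For IPW the profile is $\Gm/N$. For the pairwise estimator, given $\Dl$, the masks are deterministic with profile $\widehat\Gm/N$. The parameters of Definition \ref{def} are homogeneous of degree one in $\Gm$.

\paragraph{Standard inequalities} Below, $\varepsilon_k$ are independent random signs.
\begin{itemize}
\item[(F1)] (Schur) If $\m A,\m A'\succeq\m0$, then $\|\m A\odot\m A'\|\le\|\m A\|\max_jA'_{jj}$.
\item[(F2)] Let $\varphi(s\nu)\le s\varphi(\nu)$ for $s,\nu\ge1$. If $Y\ge0$ and $\Prob(Y>\varphi(\nu))\le3e^{-\nu}$ for all $\nu\ge1$, then $\|Y\|_{L^q}\le2\varphi(q)$ for $q\ge2$. This follows by integrating $\Prob(Y>s\varphi(q))\le3e^{-qs}$ over $s\geq1$.
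\item[(F3)] \cite[Lemmas 6.3 and 4.6]{LT} For independent $\m Z_k$, $\|\sum(\m Z_k-\E\m Z_k)\|_{L^q}\le2\|\sum\varepsilon_k\m Z_k\|_{L^q}$. If $(\xi_a)$ and $(\zeta_a)$ are sequences of independent symmetric variables with $\Prob(|\xi_a|>t)\le K\Prob(|\zeta_a|>t)$ for all $t>0$, where $K\ge1$, then $\|\sum\xi_a\m T_a\|_{L^q}\le K\|\sum\zeta_a\m T_a\|_{L^q}$ for fixed matrices $\m T_a$.
\item[(F4)] \cite[Lemma 3.4]{Tropp} For independent self-adjoint $\m Z_k$, $\E\tr e^{\sum\m Z_k}\le\tr\exp(\sum\log\E e^{\m Z_k})$.
\item[(F5)] \cite{CG,Zhi} Let $\Phi$ be a random function with $\E e^{\Phi(\theta)}\le1$ for all $\theta$, and let $\mu_0$ be a probability measure. With probability at least $1-e^{-\nu}$, $\int\Phi\,d\mu\le\KL(\mu,\mu_0)+\nu$ for all probability measures $\mu$.
\item[(F6)] (Fano, \cite[Th.~2.5]{Tsy}) Let $P_0,\dots,P_L$, $L\ge2$, have parameters at mutual distance at least $h$, and let $\KL(P_l,P_0)\le(\log L)/10$ for all $l$. Then every estimator has root mean square error at least $ch$ under some $P_l$.
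\item[(F7)] (Assouad, \cite[Sec.~2.7]{Tsy}) Let $P_\omega$, $\omega\in\{\pm1\}^S$, satisfy $\KL(P_\omega,P_{\omega'})\le1/2$ whenever $\omega,\omega'$ differ in one coordinate. Then $\max_\omega\E_\omega\sum_i(t_i-\omega_ih_i)^2\ge c\sum_ih_i^2$ for all estimators $t_i$ and numbers $h_i$.
\end{itemize}

\subsection{Proof of Theorem \ref{th:ipw}(a)}
We use only that the masks have profile $\m B=\Gm/N$. The same argument therefore proves the last statement of Theorem \ref{th:pair}. Let $\|\Sg\|=1$, $v=\rmin/N$, $b=\rop/N$ and $\m Z_k=\m M^{(k)}\odot\m x^{(k)}\m x^{(k)\top}$. By (F3) it suffices to bound $\m S=\sum_k\varepsilon_k\m Z_k$.

\paragraph{Moments of one term} Drop the index $k$, fix $\m u$, and put $\xi_i=\sum_jM_{ij}u_jx_j$. For even $m\ge2$,
\[
\m u^\top\m Z^m\m u=\sum_{i_1,\dots,i_{m-1}}\xi_{i_1}\,x_{i_1}^2M_{i_1i_2}x_{i_2}^2\cdots M_{i_{m-2}i_{m-1}}x_{i_{m-1}}^2\,\xi_{i_{m-1}}.
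\]
Given $\m M$, each summand is a nonnegative multiple of a product of $2m$ linear forms in $\m x$. Let $\lambda_i^2=\Sigma_{ii}\E_{\m x}\xi_i^2$ with $\lambda_i\ge0$. H\"older's inequality and Assumption \ref{as:sg} give
\[
\E_{\m x}[\m u^\top\m Z^m\m u]\le(2\kappa^2m)^m\boldsymbol\lambda^\top(\m D^{1/2}\m B\m D^{1/2})^{m-2}\boldsymbol\lambda\le(2\kappa^2m)^mb^{m-2}\,\m u^\top(\Sg\odot\m{MDM})\m u.
\]
Put $K=2e\kappa^2$ and $\m V_k=\Sg\odot\E[\m M^{(k)}\m D\m M^{(k)}]$. Then $\E\m Z_k^m\preceq m!\,K^mb^{m-2}\m V_k$. For $0<\theta\le1/(2Kb)$ this yields
\[
\E e^{\theta\varepsilon_k\m Z_k}\preceq\m I+2K^2\theta^2\m V_k.
\]

\paragraph{Summing the terms} The matrix $\m V=\sum_k\m V_k$ satisfies $\|\m V\|\le v$ by (F1), and $\tr\m V\le\er v$. By (F4) and convexity of the exponential on $[0,v]$,
\[
\E\tr e^{\theta\m S}\le\tr e^{2K^2\theta^2\m V}\le n+\er\big(e^{2K^2\theta^2v}-1\big).
\]
Since $\m S$ and $-\m S$ have the same law, the left side equals $\E\tr\cosh(\theta\m S)\ge n-1+\E\cosh(\theta\|\m S\|)$. Hence $\E e^{\theta\|\m S\|}\le2\er e^{2K^2\theta^2v}$. Let $t=\log2\er+\nu$. Markov's inequality, optimized over $\theta$, gives $\|\m S\|\le CK(\sqrt{vt}+bt)$ with probability at least $1-e^{-\nu}$. We conclude by (F2).\hfill$\square$

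\subsection{Proof of Theorem \ref{th:ipw}(b)}
Let $\|\Sg\|=1$ and $\nu\ge1$.

\paragraph{The diagonal} Put $s_i=\Sigma_{ii}/p_{ii}$. Then $s_i\le w$, and $\sum_is_i\le\rmin$ because $p_{ij}\le p_{ii}$. We may ignore indices with $s_i=0$. Since $\E(\delta_ix_i^2/p_{ii})^m\le(2\kappa^2m)^ms_i^{m-1}$, Bernstein's inequality gives $|\widehat\Sigma_{ii}-\Sigma_{ii}|\le C\kappa^2\psi(s_it/N)$ with probability at least $1-2e^{-t}$. Take $t=\rmin/s_i+\nu$, and note that $\sum_ie^{-\rmin/s_i}\le\sum_is_i/\rmin\le1$. A union bound and (F2) give the claim for the diagonal.

\paragraph{Reduction to rank one terms} The off-diagonal part of a matrix is $4$ times the average of its blocks $[I,I^c]$ over all $I\subset\{1,\dots,n\}$. By (F3), it suffices to fix nonempty $I$ and $J=I^c$ and bound
\[
\m S=\sum_k\varepsilon_k(\m F_k\m x^{(k)})(\m G_k\m x^{(k)})^\top,\qquad\m F=\diag(\delta_i1_{i\in I}/\pi_i),\quad\m G=\diag(\delta_j1_{j\in J}/\pi_j),
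\]
where $\m F_k,\m G_k$ are built from $\boldsymbol\delta^{(k)}$. Let $\alpha=\min_I\pi_i$ and $\Lm=\Sg^{1/2}\diag(1_{i\in I}/\pi_i)\Sg^{1/2}$. Define $\alpha',\Lm'$ in the same way from $J$. Each of $\Lm/\alpha'$ and $\Lm'/\alpha$ is dominated by some $\Lm_j$. Set
\[
w_0=\max(\|\Lm\|/\alpha',\|\Lm'\|/\alpha),\qquad\beta=\rmin/w_0+\nu.
\]
We may assume $w_0>0$, since otherwise $\m S=\m0$. Then $w_0\le w$, $\alpha\alpha'w_0\le1$, and
\begin{equation}\label{eq:LL}
\|\Lm\|,\ \tr\Lm/\beta\le\alpha'w_0,\qquad\|\Lm'\|,\ \tr\Lm'/\beta\le\alpha w_0.
\end{equation}

\paragraph{Variance estimates} For unit vectors $\m u,\m v$, let $(\boldsymbol\theta,\boldsymbol\eta)$ have law $\mu=\mathcal N(\m u,\m I/\beta)\otimes\mathcal N(\m v,\m I/\beta)$. Let $\mu_0$ be the centered version, so that $\KL(\mu,\mu_0)=\beta$. Put
\[
f=\|\Sg^{1/2}\m F\boldsymbol\theta\|,\qquad g=\|\Sg^{1/2}\m G\boldsymbol\eta\|,\qquad h=\|\Sg^{1/2}\m F\|_F\|\Sg^{1/2}\m G\|_F.
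\]
We have
\[
\|\Sg^{1/2}\m F\m u\|^2\le\|\Lm\|\sum_{i\in I}\frac{\delta_iu_i^2}{\pi_i},\qquad\|\Sg^{1/2}\m F\|_F^2=\sum_{i\in I}\frac{\delta_i\Sigma_{ii}}{\pi_i^2},
\]
and likewise for $\m G$. Using $\E\delta_i\delta_j=\pi_i\pi_j$ and (\ref{eq:LL}),
\begin{equation}\label{eq:var}
\E\int f^2g^2\,d\mu\le\Big(\|\Lm\|+\frac{\tr\Lm}\beta\Big)\Big(\|\Lm'\|+\frac{\tr\Lm'}\beta\Big)\le4w_0,\qquad\E h^2=\tr\Lm\tr\Lm'\le w_0\beta^2.
\end{equation}
Let $L^2=\alpha'w_0/\alpha$. For every $\boldsymbol\delta$ we have $\|\Sg^{1/2}\m F\|\le L$ and $\|\Sg^{1/2}\m F\|_F\le\sqrt\beta L$. Thus $\int f\,d\mu\le2L$, and Gaussian concentration gives $\mu(f>6L)\le e^{-8\beta}$. The same holds for $g$ with $w_0/L$ in place of $L$. Therefore
\begin{equation}\label{eq:rare}
\mu(fg>36w_0)\le2e^{-8\beta}.
\end{equation}

\paragraph{Truncation} Fix $0<\lambda\le1/w_0$. Let $Y=\varepsilon(\boldsymbol\theta^\top\m F\m x)(\boldsymbol\eta^\top\m G\m x)$ and $\chi=1\{\lambda fg\le36\}$, with copies $Y_k,\chi_k$ for each sample. Then $\m u^\top\m S\m v=\sum_k\int Y_k\,d\mu$.

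Given $\boldsymbol\delta,\boldsymbol\theta,\boldsymbol\eta$, the variable $Y$ is symmetric and $\E|Y|^m\le(2\kappa^2mfg)^m$. For a small universal $c$, expanding the exponential gives
\[
\log\E\exp(c\lambda Y\chi/\kappa^2)\le\lambda^2\,\E f^2g^2.
\]
By (F5) and (\ref{eq:var}), with probability at least $1-e^{-\nu}$, for all unit $\m u,\m v$,
\[
\sum_k\int Y_k\chi_k\,d\mu\le C\kappa^2(\lambda Nw_0+\beta/\lambda).
\]

For the remainder, note that $1-\chi\le\lambda fg\,1\{fg>36w_0\}$. Since $\beta\ge1$, every matrix $\m T$ satisfies $\int\|\m T\boldsymbol\theta\|^4d\mu\le C\|\m T\|_F^4$, and similarly for $\boldsymbol\eta$. The Cauchy--Schwarz inequality and (\ref{eq:rare}) give
\[
\int|Y|(1-\chi)\,d\mu\le C\lambda e^{-4\beta}\,\|\m{Fx}\|\,\|\m{Gx}\|\,h.
\]
The right side does not depend on $\m u,\m v$, and its mean is at most $C\lambda e^{-4\beta}\E h^2\le C\lambda w_0e^{-\beta}$. By Markov's inequality, the sum of the $N$ remainders is at most $C\lambda Nw_0$ with probability at least $1-e^{-\nu}$.

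Choose $\lambda=\min(1/w_0,\sqrt{\beta/(Nw_0)})$. With probability at least $1-2e^{-\nu}$ we get $\|\m S\|/N\le C\kappa^2\psi(w_0\beta/N)$. Since $w_0\beta\le\rmin+\nu w$, (F2) completes the proof.\hfill$\square$

\subsection{Proof of Theorem \ref{th:pair}}
After scaling to $\|\Sg\|=1$, the first statement is the following proposition with $\m B=\widehat\Gm/N$ and $R=(\widehat{\mathrm r}_{\min}+\widehat\ell)/N$. In the remaining proofs, $\Lm_j$ is formed from the profile:
\[
\Lm_j=\Sg^{1/2}\diag(\m B_j)\Sg^{1/2},\qquad\Lm_j^I=\Sg^{1/2}\diag(B_{ij}1_{i\in I})\Sg^{1/2}.
\]
\begin{proposition}\label{prop}
Let $\|\Sg\|\le1$, let Assumption \ref{as:ind} hold, and let $\m M^{(k)}$ be deterministic masks with profile $\m B$. Suppose that $R>0$ satisfies
\begin{equation}\label{eq:R}
\max_j\tr\Lm_j\le R,\qquad\sum_j\Sigma_{jj}e^{-R/\|\Lm_j\|}\le1.
\end{equation}
Then for $q\ge2$,
\[
\Big\|\sum_k\m M^{(k)}\odot(\m x^{(k)}\m x^{(k)\top}-\Sg)\Big\|_{L^q}\le C\kappa^2\psi\big(R+q\max_j\|\Lm_j\|\big).
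\]
\end{proposition}

\paragraph{Reduction to Gaussian vectors} List all entries of the vectors $\m z^{(k)}$ as $(z_a)$. The matrix to be bounded has the form $\sum_{a,b}(z_az_b-1_{a=b})\m T_{ab}$ with fixed $\m T_{ab}$. Let $z'$ be an independent copy of $z$, and let $g,g'$ be independent standard Gaussian families.

The terms with $a\ne b$ sum to $4$ times the average over subsets $I$ of $\sum_{a\in I,b\notin I}z_az_b\m T_{ab}$. Each such sum has the law of a conditional expectation of $\sum_{a,b}z_az_b'\m T_{ab}$. By (F3), applied to $z$ and then to $z'$, we may replace these variables by $C\kappa g$ and $C\kappa g'$.

For the terms with $a=b$, (F3) lets us replace $z_a^2-1$ by $C\kappa^2g_ag_a'$, since $\Prob(|g_ag_a'|>t)\ge ce^{-2t}$. Also $\sum_ag_ag_a'\m T_{aa}=\E_\varepsilon\sum_{a,b}(\varepsilon_ag_a)(\varepsilon_bg_b')\m T_{ab}$. Altogether, the norm in the proposition is at most $C\kappa^2\|\m Z\|_{L^q}$, where
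\[
Z_{ij}=\sum_kM_{ij}^{(k)}x_i^{(k)}x_j'^{(k)},\qquad\m x^{(k)}=\Sg^{1/2}\m g^{(k)},\quad\m x'^{(k)}=\Sg^{1/2}\m g'^{(k)},
\]
and all $\m g^{(k)},\m g'^{(k)}$ are independent standard Gaussian vectors.

Fix $\nu\ge1$ and replace $R$ by $R+\nu\max_j\|\Lm_j\|$. Then (\ref{eq:R}) still holds and $\|\Lm_j\|\le R/\nu$ for all $j$. By (F2), it suffices to prove
\begin{equation}\label{eq:goal}
\Prob(\|\m Z\|>C\psi(R))\le3e^{-\nu}.
\end{equation}

\paragraph{Action on polynomials} Let $\mathcal P_m$ be the polynomials of degree at most $m$ in all the Gaussian variables. Write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the $L^2$ inner product and norm, also for vectors of polynomials. Let $a_{ki}$ be the derivative with respect to $\m g^{(k)}$ in the direction $\Sg^{1/2}\m e_i$. Define $b_{ki}$ in the same way for $\m g'^{(k)}$. Gaussian integration by parts shows that multiplication by $x_i^{(k)}$ is $a_{ki}+a_{ki}^*$, and multiplication by $x_j'^{(k)}$ is $b_{kj}+b_{kj}^*$.

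Thus multiplication by $\m Z[I,J]$ equals $T_1+T_2+T_3+T_4$. The $(i,j)$ entries of these four operators are
\[
\sum_kM_{ij}^{(k)}a_{ki}^*b_{kj}^*,\qquad\sum_kM_{ij}^{(k)}a_{ki}^*b_{kj},\qquad\sum_kM_{ij}^{(k)}b_{kj}^*a_{ki},\qquad\sum_kM_{ij}^{(k)}a_{ki}b_{kj}.
\]
The key estimate is the following lemma, proved in Section \ref{sec:lemma}.
\begin{lemma}\label{lem}
Let $\sigma=\max_{j\in J}(\tr\Lm_j^I+m\|\Lm_j^I\|)$ and $\sigma'=\max_{i\in I}(\tr\Lm_i^J+m\|\Lm_i^J\|)$. For $f=(f_j)_{j\in J}$ with entries in $\mathcal P_m$,
\[
|T_1f|^2\le(1+\sigma')\sigma|f|^2,\qquad|T_2f|^2,\ |T_3f|^2\le\sigma\sigma'|f|^2,\qquad|T_4f|^2\le(1+\sigma)\sigma'|f|^2.
\]
\end{lemma}
We also write $s(I)=\sum_{i\in I}\Sigma_{ii}$ and record that
\begin{equation}\label{eq:frob}
\E\|\m Z[I,J]\|_F^2\le\sum_{i\in I,j\in J}\Sigma_{ii}\Sigma_{jj}B_{ij}\le R\,s(I).
\end{equation}

\paragraph{Splitting the indices} Let $\nu_t=4^t\nu$ and $J_0=\emptyset$. For $t\ge1$ define
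\[
J_t=J_{t-1}\cup\{j:\|\Lm_j\|>R/\nu_t\}\cup\{j:\tr\Lm_j^{J_{t-1}}>e^{-2\nu_t}R\},\qquad I_t=J_t\setminus J_{t-1}.
\]
We claim that $s(J_t)\le e^{\nu_{t+1}}$. Suppose $s(J_{t-1})\le e^{\nu_t}$. The second set in the union has weight at most $e^{\nu_t}$ by (\ref{eq:R}). The third has weight at most $e^{3\nu_t}$, because
\[
\sum_j\Sigma_{jj}\tr\Lm_j^{J_{t-1}}=\sum_{i\in J_{t-1}}\Sigma_{ii}\tr\Lm_i\le Re^{\nu_t}.
\]
As $2e^{\nu_t}+e^{3\nu_t}\le e^{4\nu_t}$, the claim follows by induction.

Every $j$ with $\Lm_j\ne\m0$ lies in some $I_t$. The rows and columns of $\m Z$ with other indices vanish. We split $\m Z$ into the band of blocks $\m Z[I_t,I_{t'}]$ with $|t-t'|\le1$, the part above the band, and the part below it.

\paragraph{The band} Its norm is at most $3\max_t\|\m Z_t\|$, where $\m Z_t=\m Z[I_t\cup I_{t+1},I_t\cup I_{t+1}]$. Indices in this block lie outside $J_{t-1}$, so they satisfy $\|\Lm_j\|\le4R/\nu_t$. Let $h=\lceil\nu_t\rceil$. In Lemma \ref{lem} with $m=2h\le4\nu_t$ we have $\sigma,\sigma'\le17R$. Hence multiplication by $\m Z_t$ has norm at most $C\psi(R)$ on vectors with entries in $\mathcal P_{2h}$. Exchanging $\m x$ and $\m x'$ gives the same for $\m Z_t^\top$.

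Now $\E\tr(\m Z_t^\top\m Z_t)^h=\sum_j|\cdots\m Z_t\m Z_t^\top\m Z_t\m e_j|^2$, with $h$ alternating factors. Each factor raises the degree by at most two. We bound the rightmost factor by (\ref{eq:frob}) and the others by the norm estimate:
\[
\E\|\m Z_t\|^{2h}\le(C\psi(R))^{2h-2}R\,s(J_{t+1})\le(C\psi(R))^{2h}e^{16\nu_t}.
\]
Therefore $\Prob(\|\m Z_t\|>e^9C\psi(R))\le e^{-2\nu_t}$. These probabilities sum over $t\ge1$ to less than $e^{-\nu}$.

\paragraph{Outside the band} The part above the band is $\m Y=\sum_{t\ge2}\m Y_t$, where $\m Y_t=\m Z[J_{t-1},I_{t+1}]$. The column sets are disjoint, so $\m{YY}^\top=\sum_t\m Y_t\m Y_t^\top$. Let $\bar{\m M}^{(k)}$ be $\m M^{(k)}$ restricted to these blocks. By (F1),
\[
\|\E\m{YY}^\top\|=\Big\|\Sg\odot\sum_k\bar{\m M}^{(k)}\m D\bar{\m M}^{(k)\top}\Big\|\le R.
\]
Apply Lemma \ref{lem} to $\m Y_t$ with $m=2$. Here $\sigma'\le3R$. Since $I_{t+1}$ is disjoint from $J_t$, we also have $\sigma\le3e^{-2\nu_t}R$.

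For $f=\m Y_t^\top\m e_i$, the vector $T_4f$ is constant. The vectors $T_1f,T_2f,T_3f$ have mean zero, because the range of $a^*_{ki}$ or $b^*_{kj}$ is orthogonal to constants. Hence
\[
(\m Y_t\m Y_t^\top-\E\m Y_t\m Y_t^\top)\m e_i=(T_1+T_2+T_3)\m Y_t^\top\m e_i.
\]
Summing squared norms over $i$ and using (\ref{eq:frob}),
\[
\E\|\m Y_t\m Y_t^\top-\E\m Y_t\m Y_t^\top\|_F^2\le C(1+R)e^{-2\nu_t}R\cdot Re^{\nu_t}\le Ce^{-\nu_t}\psi(R)^4.
\]
Taking square roots and summing over $t\ge2$ gives $\E\|\m{YY}^\top-\E\m{YY}^\top\|\le Ce^{-\nu}\psi(R)^2$. By Markov's inequality, $\|\m Y\|\le C\psi(R)$ with probability at least $1-e^{-\nu}$. The part below the band has the law of $\m Y^\top$. This proves (\ref{eq:goal}).\hfill$\square$

\subsection{Proof of Theorem \ref{th:minimax}}
\paragraph{Upper bound} Let $\epsilon=\rho_r/N\le1/48$ and $\Sg\in\mathcal C_r$. For $c_j\ge0$, the sum $\sum_j\Sigma_{jj}c_j$ is at most the sum of the $r$ largest $c_j$. Hence, for all $i$ and all $\gamma\ge3$,
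\begin{equation}\label{eq:class}
\sum_j\frac{\Sigma_{jj}}{p_{ij}}\le\rho_r,\qquad\sum_j\Sigma_{jj}e^{-\gamma\rho_r\pl_j}\le\sum_{m\ge1}(m+1)^{-\gamma}\le2^{1-\gamma}.
\end{equation}
Call $(i,j)$ good if $N_{ij}\ge Np_{ij}/2$. Given $\Dl$, the masks of $\widetilde\Sg$ restricted to good entries have profile $2\Gm/N$. For this profile $\|\Lm_j\|\le2/(N\pl_j)$, so (\ref{eq:class}) shows that $R=6\epsilon$ satisfies (\ref{eq:R}). Since $\|\Lm_j\|\le R$, Proposition \ref{prop} bounds the error on the good entries by $C\kappa^2\sqrt\epsilon$.

By Chernoff's inequality, $(i,j)$ is bad with probability at most $e^{-Np_{ij}/8}\le e^{-N(\pl_i+\pl_j)/16}$. For every $\Dl$, including when $N_{ij}=0$,
\[
\E[(\widetilde\Sigma_{ij}-\Sigma_{ij})^2\mid\Dl]\le\E x_i^2x_j^2\le C\kappa^4\Sigma_{ii}\Sigma_{jj}.
\]
Use (\ref{eq:class}) with $\gamma=1/(16\epsilon)$. The root mean square Frobenius norm of the error on the bad entries is at most
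\[
C\kappa^2\sum_j\Sigma_{jj}e^{-N\pl_j/16}\le C\kappa^22^{-1/(16\epsilon)}\le C\kappa^2\sqrt\epsilon.
\]
This proves the last statement of the theorem. For $N<48\rho_r$, the zero estimator has error at most one.

\paragraph{Lower bound} We use covariances $\frac12\m I[U,U]+\m H$. Here $|U|\le2r$, and $\m H$ is symmetric, supported on $U\times U$, with zero diagonal and $\|\m H\|\le1/4$. These matrices lie in $\mathcal C_r$. Their principal submatrices within $U$ have spectrum in $[1/4,3/4]$. Conditioning on $\Dl$ and using the formula for the Gaussian divergence, the laws of the observations satisfy
\begin{equation}\label{eq:kl}
\KL(P_{\m H},P_{\m H'})\le CN\sum_{i,j}p_{ij}(H_{ij}-H'_{ij})^2.
\end{equation}

Consider the first term of (\ref{eq:rho}). Since $p_{ij}\le p_{jj}$ and $n\ge2$, there are $j$ and a set $S\not\ni j$ with $|S|\le r$ such that $\rho'=\sum_{i\in S}1/p_{ij}$ is at least half of this term. Let $U=S\cup\{j\}$ and
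\[
\m H_\omega=\sum_{i\in S}\omega_ih_i(\m e_i\m e_j^\top+\m e_j\m e_i^\top),\qquad h_i^2=\frac{c}{p_{ij}\max(N,\rho')}.
\]
Then $\|\m H_\omega\|^2=\sum_ih_i^2=c\min(1,\rho'/N)$. For small $c$, (\ref{eq:kl}) shows that (F7) applies. The operator norm dominates the norm of column $j$, so the risk is at least $c\min(1,\sqrt{\rho'/N})$.

For the second term, fix $m\le r$. The minimum defining $\pl_j$ is attained at some $i\ne j$. Hence there are at least $m/2$ distinct unordered pairs $\{i,j\}$ with $p_{ij}\le\pl_{(m)}$, whose union $U$ has at most $2m$ elements. Take $\m H=\m0$ and, for each of these pairs, the two alternatives
\[
\m H=\pm h(\m e_i\m e_j^\top+\m e_j\m e_i^\top),\qquad h^2=c\min\Big(1,\frac{\log(m+1)}{N\pl_{(m)}}\Big).
\]
There are at least $\max(m,2)$ alternatives, and all mutual distances are at least $h$. By (\ref{eq:kl}) and (F6), the risk is at least $ch$. The larger of the two lower bounds gives the theorem.\hfill$\square$

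\subsection{Proof of Theorem \ref{th:limits}}
\paragraph{A matrix} Let $\m H$ be the Sylvester--Hadamard matrix of order $d\ge2$. It has $d(d+1)/2$ entries equal to $+1$. Let $m=d^k$ and $\m O=(\m H/\sqrt d)^{\otimes k}$, an orthogonal matrix indexed by $a,b\in\{1,\dots,d\}^k$. Let $\mathcal F$ be the set of $(a,b)$ such that $H_{a_tb_t}=-1$ for some $t$. It is the union of the $kd$ rectangles
\begin{equation}\label{eq:rect}
\{a:a_t=\alpha\}\times\{b:H_{\alpha b_t}=-1\},\qquad t\le k,\ \alpha\le d.
\end{equation}
Let $\m O_{\mathcal F}$ agree with $\m O$ on $\mathcal F$ and vanish elsewhere. Then $\m O-\m O_{\mathcal F}$ is the $k$-th tensor power of the positive part of $\m H/\sqrt d$. Testing on constant vectors gives
\begin{equation}\label{eq:OF}
\|\m O_{\mathcal F}\|\ge2^{-k}\sqrt m-1.
\end{equation}

\paragraph{A mechanism} Take $L=2^m$ groups, each with $m$ left and $m$ right variables. Thus $n=2mL$ and $\log n\asymp m$. Call a pair \emph{rare} if it joins a left and a right variable of one group and belongs to $\mathcal F$. Let $p=1/(2n^3)$, and fix a family of at most $m$ rectangles covering $\mathcal F$.

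For each group and each rectangle, with probability $p$ we observe exactly the left and right variables that define the rectangle. With the remaining probability, which is at least $1/2$, we observe a uniformly random non rare pair. Rare pairs have $p_{ij}\ge p$, and all other entries have $p_{ij}\ge np$. Therefore
\begin{equation}\label{eq:rhon}
\rho_n\le\frac{m+1+\log(n+1)}p\le\frac{Cm}p.
\end{equation}
Let $\m K$ be the symmetric matrix whose left--right block is $\m O$ in every group and which vanishes elsewhere, so $\|\m K\|=1$. Let $\m K_l$ be its restriction to the rare pairs of group $l$, so $\|\m K_l\|=\|\m O_{\mathcal F}\|$.

\paragraph{Part (a)} Take $k=1$ and $m$ large, and use the single rectangle consisting of the whole group. Let $\Sg=\frac12\m I+\frac14\m K$, and let $N_l$ count the samples that reveal group $l$. The conditional mean $\E[\widehat\Sg-\Sg\mid\Dl]$ has entries $\Sigma_{ij}(N_{ij}/(Np_{ij})-1)$.

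Its restriction to the rare pairs has norm $\frac14\|\m O_{\mathcal F}\|\max_l|N_l/(Np)-1|$. The other entries have expected squared Frobenius norm at most $\|\Sg\|_F^2/(Nnp)\le1/(Np)$. As $N\to\infty$, the vector $(\sqrt{Np}\,(N_l/(Np)-1))_l$ converges in law to a Gaussian vector whose pairwise differences have variance $2$. The expected maximum of that vector is at least $c\sqrt{\log L}$, by Sudakov's inequality. Jensen's inequality and (\ref{eq:OF}) now give, for large $N$,
\[
\E\|\widehat\Sg-\Sg\|\ge\frac{cm-1}{\sqrt{Np}}.
\]
Comparing with (\ref{eq:rhon}) proves (a).

\paragraph{Part (b)} Take $d=2^k$ with $k$ large, and use the rectangles (\ref{eq:rect}). Let $\m K_0=\m0$ and $0<\tau\le\min(1/4,1/\|\m O_{\mathcal F}\|)$. For $l=0,\dots,L$, generate each sample by drawing $\theta$ uniformly from $[-1,1]$ and then
\[
\m x\sim\mathcal N\Big(\m0,\ \tfrac12\m I+\tfrac18\theta\m K+\tfrac18\tau(1-\theta^2)\m K_l\Big).
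\]
All conditional covariances have spectrum in $[1/4,3/4]$, so Assumption \ref{as:sg} holds with $\kappa=2$. The covariance of $\m x$ is $\frac12\m I+\frac\tau{12}\m K_l\in\mathcal C_n$. These $L+1$ matrices have mutual distance $\tau\|\m O_{\mathcal F}\|/12$.

Let $P_l$ be the law of the observations. A pattern that is not one of the $kd$ rectangles of group $l$ sees no entry of $\m K_l$. It gives the same law under $P_l$ and $P_0$. On a rectangle of group $l$, the observed submatrices of $\m K_l$ and $\m K$ coincide, because the rectangle lies inside $\mathcal F$. There, passing from $P_0$ to $P_l$ only replaces $\theta$ by $\theta+\tau(1-\theta^2)$.

This map is a bijection of $[-1,1]$ with derivative $1-2\tau\theta$. The density ratio between the new and old laws of $\theta$ is thus within $4\tau$ of one, and their divergence is at most $16\tau^2$. By data processing,
\[
\KL(P_l,P_0)\le16Nkdp\,\tau^2.
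\]
Choose $\tau^2=\log L/(160Nkdp)$, which is admissible for large $N$. By (F6), (\ref{eq:OF}) and (\ref{eq:rhon}), every estimator has error at least
\[
c\tau\|\m O_{\mathcal F}\|\ge c\sqrt{\frac m{k8^k}}\sqrt{\frac{\rho_n}N}
\]
under some $P_l$. Since $m=2^{k^2}\asymp\log n$, the first factor exceeds $(\log n)^{1/2-\eta}$ for large $k$.\hfill$\square$

\subsection{Proof of Lemma \ref{lem}}\label{sec:lemma}
We use the commutation rules
\[
a_{ki}a_{lj}^*-a_{lj}^*a_{ki}=b_{ki}b_{lj}^*-b_{lj}^*b_{ki}=1_{k=l}\Sigma_{ij}.
\]
Each $a$ or $a^*$ commutes with each $b$ or $b^*$. Define
\[
Q_i(\phi)=\Sigma_{ii}|\phi|^2+\sum_l|a_{li}\phi|^2,\qquad Q_j'(\phi)=\Sigma_{jj}|\phi|^2+\sum_l|b_{lj}\phi|^2.
\]
The Hermite expansion gives $|\nabla\phi|^2\le m|\phi|^2$ for $\phi\in\mathcal P_m$. Also $\sum_{i\in I}B_{ij}|a_{li}\phi|^2$ is the expected quadratic form of $\Lm_j^I$ at the gradient of $\phi$ with respect to $\m g^{(l)}$. Hence, for $\phi\in\mathcal P_m$,
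\begin{equation}\label{eq:Q1}
\sum_{i\in I}B_{ij}Q_i(\phi)\le\sigma|\phi|^2\quad(j\in J),\qquad\sum_{j\in J}B_{ij}Q_j'(\phi)\le\sigma'|\phi|^2\quad(i\in I).
\end{equation}
For arbitrary polynomials $\phi_k$, the commutation rules and $2\langle\phi,\phi'\rangle\le|\phi|^2+|\phi'|^2$ give
\begin{equation}\label{eq:Q2}
\Big|\sum_ka_{ki}^*\phi_k\Big|^2=\Sigma_{ii}\sum_k|\phi_k|^2+\sum_{k,l}\langle a_{li}\phi_k,a_{ki}\phi_l\rangle\le\sum_kQ_i(\phi_k).
\end{equation}
The same holds with $b^*_{kj}$ and $Q_j'$.

\paragraph{One row} Fix $i\in I$, and let all indices $j,j'$ range over $J$. Put
\[
L_k^+f=\sum_jM_{ij}^{(k)}b_{kj}^*f_j,\qquad L_k^-f=\sum_jM_{ij}^{(k)}b_{kj}f_j.
\]
We claim that
\begin{equation}\label{eq:L}
\sum_k|L_k^+f|^2\le(1+\sigma')\sum_jB_{ij}|f_j|^2,\qquad\sum_k|L_k^-f|^2\le\sigma'\sum_jB_{ij}|f_j|^2.
\end{equation}
For the first inequality, commutation and $\|\Sg\|\le1$ give
\begin{align*}
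|L_k^+f|^2&=\sum_{j,j'}M_{ij}^{(k)}M_{ij'}^{(k)}\big(\Sigma_{jj'}\langle f_j,f_{j'}\rangle+\langle b_{kj'}f_j,b_{kj}f_{j'}\rangle\big)\\
&\le\sum_j(M_{ij}^{(k)})^2|f_j|^2+\sum_{j,j'}B_{ij}B_{ij'}|b_{kj'}f_j|^2.
\end{align*}
Now sum over $k$ and use the profile condition and (\ref{eq:Q1}). For the second, let $\phi_k=L_k^-f\in\mathcal P_m$. By (\ref{eq:Q2}), the Cauchy--Schwarz inequality and (\ref{eq:Q1}),
\begin{align*}
\sum_k|\phi_k|^2&=\sum_j\Big\langle f_j,\sum_kb_{kj}^*M_{ij}^{(k)}\phi_k\Big\rangle\le\sum_jB_{ij}|f_j|\Big(\sum_kQ_j'(\phi_k)\Big)^{1/2}\\
&\le\Big(\sum_jB_{ij}|f_j|^2\Big)^{1/2}\Big(\sigma'\sum_k|\phi_k|^2\Big)^{1/2}.
\end{align*}
This proves (\ref{eq:L}).

\paragraph{The four operators} Each $a_{li}$ commutes with $L_k^\pm$ and preserves $\mathcal P_m$. Applying (\ref{eq:L}) to $f$ and to every $a_{li}f$ shows that it remains true with $Q_i$ in place of $|\cdot|^2$. Since $(T_1f)_i=\sum_ka_{ki}^*L_k^+f$, inequalities (\ref{eq:Q2}) and (\ref{eq:Q1}) give
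\[
|T_1f|^2\le(1+\sigma')\sum_{i\in I,j\in J}B_{ij}Q_i(f_j)\le(1+\sigma')\sigma|f|^2.
\]
The same argument with $L_k^-$ bounds $T_2$.

For $T_3$, let $h=T_3f$, whose entries lie in $\mathcal P_m$. By (\ref{eq:Q1}),
\[
|h|^2=\sum_{i,j,k}M_{ij}^{(k)}\langle b_{kj}h_i,a_{ki}f_j\rangle\le\Big(\sum_{i,j,k}B_{ij}|b_{kj}h_i|^2\Big)^{1/2}\Big(\sum_{i,j,k}B_{ij}|a_{ki}f_j|^2\Big)^{1/2}\le\sqrt{\sigma\sigma'}\,|h|\,|f|.
\]
Finally, $T_4^*$ is the operator $T_1$ with the roles of $(I,a)$ and $(J,b)$ exchanged, and $T_4f$ has entries in $\mathcal P_m$. Thus $|T_4f|^2=\langle T_4^*T_4f,f\rangle\le\sqrt{(1+\sigma)\sigma'}\,|T_4f|\,|f|$.\hfill$\square$

\section{Conclusion}\label{sec:conc}
For Gaussian data, and more generally for data with independent sub-Gaussian components, the minimax risk over $\mathcal C_r$ under any MCAR mechanism is of order $\min(1,\sqrt{\rho_r/N})$. The pairwise estimator attains it once $N\ge48\rho_r$. For mechanisms of product form, inverse probability weighting attains the same rate for all sub-Gaussian data.

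For general mechanisms and general sub-Gaussian data, our bounds determine the risk within a factor $\sqrt{\log2r}$, and Theorem \ref{th:limits} shows that the exponent of this factor cannot be lowered. We have not determined the exact risk of each individual mechanism in that larger class. We also have not treated an unknown mean or the data dependent mechanisms of \cite{PO}.

\end{document}
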